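\documentclass[aps,pre,11pt,onecolumn,eqsecnum,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{A single stability threshold for the supercritical nonlinear
Schr\"odinger equation in a symmetric potential well}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the stability of all positive bound states of the nonlinear
Schr\"odinger equation (NLSE)
$\{i\partial_t+\partial_x^2-V(x)+|\psi|^{2\kappa}\}\psi=0$
in 1+1 dimensions, for every $\kappa>2$ and every bounded symmetric single well
$V(x)$. For the P\"oschl-Teller well $V(x)=(1/4-b^2)\sech^2x$, Cooper
\textit{et al.}\ used variational and numerical arguments to find a regime of
stability for one exact solution, of frequency $\omega=-1/\kappa^2$. Here the
frequency, the depth of the well and its shape are arbitrary. Our main result is
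that the mass $M(\omega)$ of the bound states has \emph{exactly one} stationary
point, a nondegenerate maximum. Orbital stability is therefore lost exactly once
along the branch. Every mass below the maximum is carried by exactly two positive
bound states, one stable and one unstable. The proof is analytic and rests on an
identity for the curvature of the mass at a stationary point. We also show that
Derrick's criterion strictly overestimates the stable regime of the exact
P\"oschl-Teller solution.
\end{abstract}
\maketitle

\section{Introduction}

Potentials generated by supersymmetry (SUSY) \cite{CKS} and by parity-time
symmetry have moved from quantum mechanics into optics, where they can be
realized as refractive index profiles \cite{Heinrich}. At high intensity the
medium also responds nonlinearly, and one is led to the nonlinear Schr\"odinger
equation (NLSE)
\begin{equation}\label{nls}
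 \bigl\{i\partial_t+\partial_x^2-V(x)+|\psi(x,t)|^{2\kappa}\bigr\}\,\psi(x,t)=0 .
\end{equation}
Without a potential, its solitary waves are unstable in the supercritical range
$\kappa>2$. A well can stabilize them, and the question is for which frequencies
and masses it does so.

Following work on a complex SUSY partner potential \cite{KCSCK}, Cooper, Khare,
Comech, Mihaila, Dawson and Saxena \cite{Cooper} took up this question for the
P\"oschl-Teller well
\begin{equation}\label{PT}
 V(x)=-(b^2-1/4)\sech^2x ,\qquad b>1/2 .
\end{equation}
If $b<1/2+1/\kappa$, there is an exact solution $\psi=\phi(x)e^{-i\omega t}$ with
\begin{equation}\label{exact}
 \phi(x)=\bigl[(1/2+1/\kappa)^2-b^2\bigr]^{1/(2\kappa)}\sech^{1/\kappa}x ,
 \qquad \omega=-1/\kappa^2 .
\end{equation}
From Derrick's scaling argument \cite{Derrick}, collective coordinates and a
numerical evaluation of the Vakhitov-Kolokolov (V--K) slope \cite{VK}, they
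concluded that for $\kappa>2$ this solution is stable once $b$ exceeds a value
$b_{\rm crit}(\kappa)$. Other signs of the potential and of the nonlinearity were
treated in Ref.~\cite{Dawson}.

The solution \eqref{exact} is a single point on a branch of bound states
parametrized by $\omega$ \cite{JS}. For $\kappa\le2$ the whole branch is stable.
This was proved for bounded symmetric wells by McLeod, Stuart and Troy
\cite{MST}, and for a class of unbounded potentials by Fukaya, Ikeda and Kikuchi
\cite{FIK}. For $\kappa>2$ the general results concern the two ends of the
branch: under suitable conditions on $V$, bound states of small amplitude are
stable and those with large $|\omega|$ are unstable \cite{RW,FO}. For the
$\delta$-function well, where the whole branch is explicit, Fukuizumi, Ohta and
Ozawa \cite{FOO} showed that stability changes only once in between. We know of
no such result for general wells, or even for \eqref{PT}.

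In this paper we show that there is always exactly one change. We call $V$ a
\emph{symmetric well} if
\begin{equation}\label{well}
 V \text{ is bounded, even, and nondecreasing for } x>0,\qquad
 V(0+)<0,\qquad V(\infty)=0 .
\end{equation}
No smoothness, convexity or decay rate is assumed, so that square wells and
staircases are allowed. Let $\omega_0<0$ be the lowest eigenvalue of
$-\partial_x^2+V$. For each $\omega<\omega_0$ there is a unique positive bound
state, whose mass $\int\phi^2\dd x$ we denote by $M(\omega)$. We prove the
following.

\medskip\noindent
\textbf{Main result.} \emph{For every symmetric well and every $\kappa>2$ there
is a frequency $\omega_c<\omega_0$ with these properties.}
\begin{enumerate}
\item[(i)] \emph{$\omega_c$ is the only stationary point of $M(\omega)$, and
$\mathrm{d}^2M/\mathrm{d}\omega^2<0$ there. The mass tends to zero at both ends
of the branch.}
\item[(ii)] \emph{The bound state is orbitally stable for
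$\omega_c<\omega<\omega_0$ and orbitally unstable for $\omega\le\omega_c$.}
\item[(iii)] \emph{The number of positive bound states of mass $M>0$ is two, one
or zero according as $M$ is below, equal to or above $M_c=M(\omega_c)$. When
there are two, the one of lower energy is stable and the other is unstable.}
\end{enumerate}

We obtain (i) by showing that the mass has negative curvature wherever it is
stationary. This strategy was used by Luo, Yang and Yang \cite{LYY} for the
translation invariant equation with two competing powers, whose one-dimensional
case is covered by Ref.~\cite{KLT}. The primitive of the frequency derivative of
the density, called $F$ below, also appears in Ref.~\cite{LYY}. The new
ingredient here is the identity \eqref{key}. It writes the curvature as an
integral against a weight that is positive for every symmetric well.

The plan is as follows. Section~\ref{s:model} describes the bound states, and
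Sec.~\ref{s:VK} the linearized operators and the V--K criterion. This material is
essentially known \cite{JS,FIK}, and we include short proofs that cover
discontinuous wells. In Sec.~\ref{s:response} we study how the profile responds
to a change of frequency. In Sec.~\ref{s:curvature} we determine the sign of the
curvature of the mass. Section~\ref{s:regimes} completes the proof and returns to
the P\"oschl-Teller well and Derrick's theorem. We summarize in
Sec.~\ref{s:conclude}.

\section{Bound states in a symmetric well}\label{s:model}

Throughout, $\kappa>2$ and $V$ satisfies \eqref{well}. We put $\lambda=-\omega$
and $\lambda_0=-\omega_0>0$. A prime denotes $\partial_x$ and a dot denotes
$\partial_\lambda$. Relations that involve the values of $V$ hold almost
everywhere. Equation \eqref{nls} is locally well posed in $H^1(\mathbb R)$
\cite{Cazenave} and conserves
\begin{equation}
 M=\int|\psi|^2\dd x ,\qquad
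 H=\int\Bigl[|\psi'|^2+V|\psi|^2-\frac{|\psi|^{2\kappa+2}}{\kappa+1}\Bigr]\dd x .
\end{equation}
A positive bound state is a positive solution $\phi\in H^1(\mathbb R)$ of
\begin{equation}\label{stat}
 -\phi''+(V+\lambda)\phi=\phi^{2\kappa+1} .
\end{equation}
It belongs to $H^2$, so $\phi$ and $\phi'$ vanish at infinity. Pairing
\eqref{stat} with the linear ground state shows that $\lambda>\lambda_0$.

\subsection{Shape of the profile}

We first apply the method of moving planes. For $c\ge0$ let
$z_c(x)=\phi(2c-x)-\phi(x)$ on $x\ge c$. Then
\[
 -z_c''+(V+\lambda-Q_c)z_c=[V(x)-V(2c-x)]\,\phi(2c-x)\ge0 ,
\]
where $Q_c$ is bounded and $Q_c\le(2\kappa+1)\phi^{2\kappa}$ wherever $z_c<0$.
Choose $\ell>0$ so that $V+\lambda>(2\kappa+1)\phi^{2\kappa}$ for $x\ge\ell$.
Then $z_c$ has no negative minimum beyond $\ell$, and in particular $z_c\ge0$ for
$c\ge\ell$.

Suppose $z_c\ge0$ for some $c>0$. It cannot vanish identically, since $V$ would
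then be periodic. By the strong maximum principle, $z_c>0$ for $x>c$ and
$z_c'(c)=-2\phi'(c)>0$. For nearby values of $c$, nonnegativity therefore
persists up to $x=\ell+1$, and hence everywhere. Thus $z_c\ge0$ for all $c\ge0$.
The same applies to $\phi(-x)$, so $\phi$ is even and $\phi'<0$ for $x>0$.

On $x\ge0$ we introduce
\begin{equation}\label{defs}
 \rho=\phi^2,\qquad y=-\frac{\phi'}{\phi},\qquad q=2\kappa\phi^{2\kappa},\qquad
 a=\frac{q}{\kappa+1},
\end{equation}
so that $\rho'=-2y\rho$ and $q'=-2\kappa yq$. In SUSY language, $y$ is the
superpotential of the self-consistent potential:
$y^2-y'=V+\lambda-\rho^\kappa$. The function
\[
 J=\phi'^2-(V+\lambda)\rho+\frac{\rho^{\kappa+1}}{\kappa+1}
\]
satisfies $\mathrm{d}J=-\rho\dd V$ in the sense of measures, and it vanishes at
infinity. Hence
\begin{equation}\label{yprime}
 y'=\frac a2+\frac J\rho ,\qquad J(x)=\int_x^\infty\rho\dd V\ge0 ,
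\end{equation}
with $J>0$ for small $x$. Since $J\le-V\rho$, we also have $y\le\sqrt\lambda$.
So $y$ is a bounded, increasing Lipschitz function with $y(0)=0$, and $\rho$
decays exponentially.

\subsection{Uniqueness and existence}

For uniqueness we use the comparison function of Refs.~\cite{SW,FIK}. Suppose
that $\phi_1(0)<\phi_2(0)$ for two bound states with the same $\lambda$, and let
$\xi=\phi_2/\phi_1$. Then
$(\rho_1\xi')'=\phi_1\phi_2(\rho_1^\kappa-\rho_2^\kappa)$, so $\xi'<0$ on a
maximal interval $(0,x_1)$. The function
\[
 X=\xi^2J_1-J_2
 =\rho_2\Bigl[y_1^2-y_2^2+\frac{\rho_1^\kappa-\rho_2^\kappa}{\kappa+1}\Bigr]
\]
obeys $X'=(\xi^2)'J_1$, so $X\le X(0)<0$ on this interval. If $x_1=\infty$, this
contradicts $X\to0$. If $x_1$ is finite, then $y_1=y_2$ and $\xi<1$ at $x_1$,
which gives $X(x_1)>0$. The bound state is therefore unique.

For existence, let $\lambda>\lambda_0$ and consider
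\begin{equation}\label{quot}
 \Lambda=\inf_{u\ne0}
 \frac{\int[u'^2+(V+\lambda)u^2]\dd x}{\|u\|_{2\kappa+2}^2} .
\end{equation}
Symmetric decreasing rearrangement does not raise the quotient, and symmetric
decreasing functions bounded in $H^1$ form a precompact set in $L^{2\kappa+2}$
\cite{Cazenave}. So the infimum is attained. A multiple of the minimizer is the
bound state, and $N\equiv\int\phi^{2\kappa+2}\dd x=\Lambda^{1+1/\kappa}$.

This also controls the ends of the branch. Using the linear ground state in
\eqref{quot} gives $N\to0$ as $\lambda\downarrow\lambda_0$. Since
$|V|\le\lambda_0/2$ outside a bounded interval, \eqref{stat} and H\"older's
inequality give $\lambda M\le N+\lambda_0M/2+CN^{1/(\kappa+1)}$ with a fixed
constant $C$. For large $\lambda$, a trial function $u(\sqrt\lambda\,x)$ gives
$N=O(\lambda^{1/2+1/\kappa})$, while $(\lambda-\lambda_0)M\le N$. We conclude
that
\begin{equation}\label{ends}
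 M\to0\quad\text{as }\lambda\downarrow\lambda_0\text{ and as }\lambda\to\infty .
\end{equation}

\section{Linear stability and the Vakhitov-Kolokolov criterion}\label{s:VK}

Linearizing \eqref{nls} about $\phi e^{i\lambda t}$ produces the operators
\begin{equation}
 L_-=-\partial_x^2+V+\lambda-\phi^{2\kappa},\qquad
 L_+=L_--2\kappa\phi^{2\kappa},
\end{equation}
whose essential spectrum is $[\lambda,\infty)$. Since $L_-\phi=0$ and $\phi>0$,
the operator $L_-$ is nonnegative with kernel spanned by $\phi$. Minimality in
\eqref{quot} makes $L_+$ nonnegative on a subspace of codimension one, while
$\langle\phi,L_+\phi\rangle<0$. Thus $L_+$ has exactly one negative eigenvalue,
and its eigenfunction is even.

We next show that $L_+$ has no kernel. An odd null vector $v$ would be the lowest
odd eigenfunction, so we could take $v>0$ for $x>0$. Pairing it with
$L_+\phi'=-\phi V'$, where $V'$ is a measure, gives
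$\int_0^\infty v\phi\dd V=0$. This is impossible.

An even null vector can be written as $\phi k$, with $k(0)=1$ and
$(\rho k')'=-\rho qk$. Then $k'<0$ on a maximal interval $(0,x_1)$. By
\eqref{yprime}, the function $\Psi=\rho(ak-2yk')$ satisfies $\Psi'=-2Jk'$, so
$\Psi\ge\Psi(0)>0$ on this interval. As $\Psi$ vanishes at infinity, $x_1$ is
finite. But then $k'(x_1)=0$ forces $k(x_1)<0$ and $\Psi(x_1)<0$, a
contradiction.

By the implicit function theorem, each bound state continues to a $C^2$ curve of
solutions in $H^2$. These stay positive, because zero remains the isolated lowest
eigenvalue of $L_-$. By uniqueness, $\lambda\mapsto\phi$ is $C^2$ on all of
$(\lambda_0,\infty)$, and
\begin{equation}\label{dots}
 L_+\dot\phi=-\phi,\qquad
 L_+\ddot\phi=-2\dot\phi+2\kappa(2\kappa+1)\phi^{2\kappa-1}\dot\phi^2 .
\end{equation}

A bound state is \emph{orbitally stable} if every solution that starts
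sufficiently close to $\phi$ in $H^1$, even or not, exists for all $t\ge0$ and
stays in a prescribed neighborhood of the circle $\{e^{i\alpha}\phi\}$. Otherwise
it is orbitally unstable. We use the following nonlinear form of the V--K
criterion. Suppose that the branch is $C^2$, that $H$ is $C^3$ on $H^1$, that
$L_-\ge0$ has kernel spanned by $\phi$, that $L_+$ has one negative eigenvalue
and no kernel, and that the essential spectra are positive. Then
\begin{equation}\label{GSS}
 \dot M>0\ \Rightarrow\ \text{stable},\qquad
 \dot M<0\ \Rightarrow\ \text{unstable},\qquad
 \dot M=0\ne\ddot M\ \Rightarrow\ \text{unstable}.
\end{equation}
The first two statements are due to Grillakis, Shatah and Strauss \cite{GSS}. The
third is due to Comech and Pelinovsky \cite{CP}, and to Ohta \cite{Ohta} in the
energy space setting used here. The smoothness of $H$ follows from $\kappa>2$,
and the other hypotheses were verified above. It remains to find the sign of
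$\dot M$.

\section{Response of the profile to a change of frequency}\label{s:response}

The quantity that we follow is the relative change $h=\dot\phi/\phi$. On $x\ge0$
we write
\begin{equation}\label{defs2}
 w=-h',\qquad g=qh,\qquad \gamma=ah=\frac g{\kappa+1},\qquad s=2yw ,
\end{equation}
and, with $h_0=h(0)$,
\begin{equation}\label{delta}
 \theta=h_0-h,\qquad \delta=\kappa h_0-\Bigl(\frac\theta y\Bigr)' .
\end{equation}
The first of Eqs.~\eqref{dots} becomes
\begin{equation}\label{heq}
 (\rho w)'=\rho(g-1),\quad\text{or}\quad w'=g-1+s,\qquad w(0)=0 .
\end{equation}
Since $\phi,\dot\phi\in H^2$, the functions $\rho h$, $\rho w$ and $g$ vanish at
infinity.

\subsection{No external potential}

If $V$ were zero, the profile would scale as
$\lambda^{1/(2\kappa)}\varphi(\sqrt\lambda\,x)$ with a fixed function $\varphi$.
Then $h=(1/\kappa-xy)/(2\lambda)$, so that $\theta/y=\kappa h_0x$ and
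$\delta\equiv0$. Thus $\delta$ measures the departure from pure scaling. We now
show that a symmetric well always makes it positive.

\subsection{Including the well}

Let $\Delta=1-\gamma-s$. From \eqref{yprime} and \eqref{heq},
\begin{equation}\label{Delta}
 (\rho\Delta)'=-2Jw,\qquad \rho\Delta\to0\quad\text{as }x\to\infty .
\end{equation}
We claim that there is no point $x_1\ge0$ at which $w=0$ and $g\le1$. Just to the
right of such a point we would have $g<1$. This holds even if $g(x_1)=1$, because
$h$ then varies only at third order, whereas $q$ decreases at least quadratically
by \eqref{yprime}. Hence $w<0$ on a maximal interval $(x_1,x_2)$, and on it
\[
 \rho\Delta\ge(\rho\Delta)(x_1)\ge\frac{\kappa}{\kappa+1}\,\rho(x_1) .
\]
By \eqref{Delta}, $x_2$ is finite. There $w=0$ and $g\ge1$, so
$(\rho\Delta)(x_2)\le\kappa\rho(x_2)/(\kappa+1)$. This contradicts
$\rho(x_2)<\rho(x_1)$ and proves the claim.

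Taking $x_1=0$ shows that $g(0)>1$, so $h_0>0$ and $w$ is positive near the
origin. At a first positive zero of $w$ we would have $g\le1$, so there is none.
Together with \eqref{Delta}, this gives
\begin{equation}\label{signs}
 w>0\ \text{ for }x>0,\qquad \Delta\ge0,\qquad \Delta(0)>0 .
\end{equation}
It follows that
\begin{equation}\label{bounds}
 s\le1-\gamma,\qquad ah_0\le\gamma(0)<1,\qquad
 w'=\kappa\gamma-\Delta\le\kappa\gamma .
\end{equation}
Since $\kappa\gamma\le\kappa ah_0\le2\kappa h_0y'$, two integrations yield
\begin{equation}\label{wy}
 w\le2\kappa h_0\,y,\qquad \theta\le\kappa h_0\ln[\rho(0)/\rho] .
\end{equation}
Thus $w$ is bounded, and $h$ and $\delta$ are $O(1+x)$. Also $\theta/y\to0$ at
the origin. These facts and the exponential decay of $\rho$ justify all the
integrations by parts below.

Inserting \eqref{yprime} in \eqref{delta}, we find
\[
 y^2\delta-\frac{\theta J}{\rho}=\kappa h_0y^2+\frac12(\Delta-1+ah_0) .
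\]
The right side vanishes at $x=0$. Differentiating it with the help of
\eqref{yprime} and \eqref{Delta}, we obtain
\begin{equation}\label{deltapos}
 y^2\delta=\frac{\theta J}{\rho}
 +\int_0^x\Bigl[y\Delta+(2\kappa h_0y-w)\frac J\rho\Bigr]\dd x' .
\end{equation}
Every term is nonnegative by \eqref{signs} and \eqref{wy}, and $y\Delta>0$ for
small $x>0$. Therefore \emph{$\delta>0$ for $x>0$}.

\section{Curvature of the mass at a stationary point}\label{s:curvature}

In this section $\lambda$ is a stationary point of the mass, and integrals
without limits run over $x>0$. Thus $\dot M=4\int\rho h=0$, and the decreasing
function $h$ has exactly one zero $x_0$. We show that $\ddot M<0$.

\subsection{An identity for the curvature}

We have $\ddot M=2\|\dot\phi\|^2+2\langle\phi,\ddot\phi\rangle$ and
$\langle\phi,\ddot\phi\rangle=-\langle\dot\phi,L_+\ddot\phi\rangle$. By
\eqref{dots},
\begin{equation}\label{M2}
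 -\tfrac14\ddot M=(2\kappa+1)\int\rho qh^3-3\int\rho h^2 .
\end{equation}
Multiplying \eqref{heq} by $h$ and by $h^2$ gives
\begin{equation}\label{moments}
 \int\rho w^2=\int\rho qh^2,\qquad
 2\int\rho hw^2=\int\rho qh^3-\int\rho h^2 .
\end{equation}
Now introduce the energy function of Eq.~\eqref{heq},
\begin{equation}\label{E}
 \E=w^2+qh^2-2h,\qquad \E'=2y\,(2w^2-\kappa qh^2) .
\end{equation}
An integration by parts gives
\[
 \int\rho\,\Bigl(\frac\theta y\Bigr)'\E
 =\int\rho\,(h_0-h)\bigl[(2\kappa+2)qh^2-2w^2-4h\bigr] .
\]
By the first of Eqs.~\eqref{moments}, the part proportional to $h_0$ equals
$\kappa h_0\int\rho\E$. By the second, the remainder is minus the right side of
\eqref{M2}. We arrive at
\begin{equation}\label{key}
 \ddot M=-4\int_0^\infty\rho\,\delta\,\E\dd x .
\end{equation}
Clearly $\E>0$ for $x\ge x_0$. If $\E\ge0$ everywhere, then $\ddot M<0$ follows
at once from $\delta>0$.

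For the rest of this section we suppose that $\E$ takes negative values. Since
$\E'<0$ for small $x>0$, its minimum $\E_*<0$ is attained at some
$x_*\in(0,x_0)$. A star marks values at this point. There $2w^2=\kappa qh^2$, so
$\E_*=h_*[(\kappa+2)g_*/2-2]$. Because $g$ decreases as long as it is positive,
\begin{equation}\label{gsmall}
 g\le g_*<\frac4{\kappa+2}<1,\qquad
 \gamma<\frac4{(\kappa+1)(\kappa+2)}<\frac2{3\kappa}<\frac13
 \qquad\text{for }x\ge x_* .
\end{equation}

We will show that in this situation enough of the weight $\rho\delta$ lies at
large $x$ to compensate for the negative values of $\E$. To measure it, define
\begin{equation}
 \mu(x)=\int_x^\infty\rho,\qquad
 F(x)=\frac2\rho\int_0^x\rho h=-\frac2\rho\int_x^\infty\rho h,\qquad
 f=F'=2h+2yF .
\end{equation}
Note that $F>0$ for $x>0$. Integration of \eqref{delta} by parts gives
\begin{equation}\label{T}
 T(x)\equiv\int_x^\infty\rho\,\delta
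 =(\kappa-2)h_0\,\mu+\frac{\rho}{2y}(2h_0-f),\qquad
 T(0)=(\kappa-2)h_0\,\mu(0) .
\end{equation}

\subsection{A lower bound for the weight in the tail}

By \eqref{T}, we need an upper bound for $f$. On $x\ge x_*$ let
\begin{equation}
 Y=\frac{1-\gamma}{2w},\qquad \eta=Y-y=\frac{\Delta}{2w}\ge0,\qquad
 K=2Y^2+\frac a\kappa,\qquad \hat f=2h+2YF\ge f .
\end{equation}
From $\gamma'=-aw-2\kappa y\gamma$ and $w'=\kappa\gamma-2w\eta$ we obtain, in
turn,
\begin{align}
 Y'&=\frac a2+\eta\Bigl(2Y-\frac{\kappa\gamma}w\Bigr),\\
 K'&=2\eta\Bigl[a+\frac{(1-\gamma)(1-g)}{w^2}\Bigr]\ge0,\label{Kprime}\\
 Y\hat f'&=\Bigl(2Y^2+\frac a2\Bigr)\hat f-1
 -\frac{\kappa\gamma\eta}{w}(\hat f-2h).
\end{align}
The function $D=K\hat f-1$ therefore satisfies
\begin{equation}\label{D}
 YD'=KD+\frac{\kappa-2}{2\kappa}\,aK\hat f+YK'\hat f
 -\frac{\kappa\gamma\eta}{w}K(\hat f-2h) .
\end{equation}
We claim that $D\le0$ for all $x\ge x_*$.

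Consider first $x\ge x_0$, where $g\le0$. Equation \eqref{heq} and
$y\le\sqrt\lambda$ give
\begin{equation}\label{wlow}
 w=\frac1\rho\int_x^\infty\rho\,(1-g)\ge\frac\mu\rho\ge\frac1{2\sqrt\lambda} .
\end{equation}
So $Y$ and $K$ are bounded, and $\rho D\to0$ at infinity. Wherever $D>0$, all
terms on the right of \eqref{D} are nonnegative, and $D'\ge KD/Y\ge2yD$. Once
positive, $\rho D$ could thus never decrease. Hence $D\le0$ for $x\ge x_0$.

On $[x_*,x_0)$ put $\sigma=w^2/h$, $B=(1-\gamma)^2$ and
$A=2w^2K=B+2\gamma\sigma/\kappa$. Substituting $\hat f=(1+D)/K$ and
\eqref{Kprime} into \eqref{D} gives
\[
 YD'=c(x)D+\frac{\kappa-2}{2\kappa}\,a+\frac{2\eta}{wA}\,R ,
\]
where $c(x)$ is continuous on $[x_*,x_0]$ and
\begin{align*}
 R&=(1-\gamma)\bigl[\gamma\sigma+(1-\gamma)(1-g)\bigr]
   -\frac{\kappa\gamma}2A\Bigl(1-\frac A\sigma\Bigr)\\
  &=\gamma\Bigl[(1-2\gamma)\sigma+\frac{\kappa A^2}{2\sigma}\Bigr]
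   +B\Bigl(1-g-\frac{\kappa\gamma}2\Bigr).
\end{align*}
By \eqref{gsmall}, the last square bracket is at least
$\sigma/3+B^2/\sigma\ge B$. So $R\ge B(1-3\kappa\gamma/2)\ge0$, and $YD'\ge cD$.
Integrating this linear inequality backward from $D(x_0)\le0$ proves the claim.

Since $K$ is nondecreasing, $f\le1/K_*=2w_*^2/A_*$. At $x_*$ we have
$2w^2=\kappa gh$, so that
$A_*=(1-\gamma_*)^2+(\kappa+1)\gamma_*^2\ge(\kappa+1)/(\kappa+2)$. Thus
\begin{equation}\label{f1}
 f\le\frac{\kappa(\kappa+2)}{\kappa+1}\,g_*h_*\qquad\text{for }x\ge x_* .
\end{equation}

To compare this with $h_0$, observe that \eqref{bounds} and \eqref{wy} imply
$aw^2\le\kappa ah_0s\le\kappa(1-\gamma)$. On $[0,x_0]$, where $0\le\gamma<1$, we
then have
\begin{align*}
 \bigl[(3-\gamma)w^2\bigr]'
 &=w\bigl[2(3-\gamma)w'+aw^2+\kappa\gamma s\bigr]\\
 &\le\kappa w\bigl[2\gamma(3-\gamma)+1-\gamma^2\bigr]
 =\kappa w\bigl[4-3(1-\gamma)^2\bigr]\le4\kappa\theta' .
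\end{align*}
Hence $(3-\gamma)w^2\le4\kappa\theta$. At $x_*$, where $\gamma<1/3$, this gives
$h_0\ge h_*(1+g_*/3)$. Combining it with \eqref{f1} and \eqref{gsmall},
\[
 \frac f{h_0}\le\frac{\kappa(\kappa+2)}{\kappa+1}\,\frac{3g_*}{3+g_*}
 \le\frac{12\kappa(\kappa+2)}{(\kappa+1)(3\kappa+10)}\le\frac{\kappa+2}2 .
\]
The last step holds because
$(\kappa+1)(3\kappa+10)-24\kappa=(\kappa-2)(3\kappa-5)>0$. Equation \eqref{T} now
yields
\begin{equation}\label{Tlow}
 T\ge(\kappa-2)h_0\Bigl(\mu-\frac{\rho}{4y}\Bigr)\qquad\text{for }x\ge x_* .
\end{equation}

\subsection{An increasing lower bound for the energy function}

To use \eqref{Tlow} we replace $\E$ by the continuous function
\begin{equation}
 \tilde\E=\begin{cases}
 \E_*, & 0\le x\le x_*,\\
 \E, & x_*\le x\le x_0,\\
 w^2-2h, & x\ge x_0 .
 \end{cases}
\end{equation}
Evidently $\tilde\E\le\E$. We show that
\begin{equation}\label{slope}
 0\le\tilde\E'\le4yw^2\qquad\text{for }x>x_* .
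\end{equation}

On $(x_*,x_0)$ the upper bound is contained in \eqref{E}. For the lower bound,
$2h<\hat f\le1/K$ gives $\sigma>A\ge1-2\gamma\ge1-g$. Therefore
\[
 \frac w2\Bigl(\ln\frac{w^2}{qh^2}\Bigr)'
 =g-1+\sigma+\Bigl(1+\frac\kappa2\Bigr)s>0 .
\]
The ratio $w^2/(qh^2)$ starts from $\kappa/2$ at $x_*$ and increases, so
$\E'\ge0$.

For $x>x_0$ we have $\tilde\E'=2w(s-|g|)\le4yw^2$, and we must show that
$|g|\le s$. Put $r=(\kappa+1)^{-1/2}$. Since $\theta\ge h_0$, Eq.~\eqref{wy}
gives $\rho(0)/\rho\ge1+1/\kappa$, that is, $1-\rho/\rho(0)\ge r^2$. Next,
$\mathrm{d}(\phi'^2)/\mathrm{d}\rho=V+\lambda-\rho^\kappa$ increases with $x$. So
$\phi'^2$ is a concave function of $\rho$ that vanishes at $\rho(0)$. For
$z\ge x\ge x_0$, concavity gives
\[
 \phi'(x)^2\ge\frac{\rho(0)-\rho(x)}{\rho(0)-\rho(z)}\,\phi'(z)^2
 \ge r^2\phi'(z)^2 .
\]
It follows that
$\mu\ge r|\phi'(x)|^{-1}\int_x^\infty\phi^2|\phi'|=r\rho/(3y)$. By \eqref{wlow},
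\begin{equation}\label{slow}
 s\ge s_0\equiv 2r/3\qquad\text{for }x\ge x_0 .
\end{equation}

To bound $|g|$, let $P=qw^2$. Then
\[
 wP'=-P\bigl[2(1-g)+(\kappa-2)s\bigr],\qquad
 w|g|'=P-\kappa s|g|\quad(x>x_0).
\]
Thus $P$ decreases for $x\ge x_*$, and $P+2|g|$ decreases for $x\ge x_0$.
Consequently
\[
 P+2|g|\le P_*=\frac\kappa2g_*^2<\frac{8\kappa}{(\kappa+2)^2}
 \qquad\text{for }x\ge x_0 .
\]
The function $|g|$ vanishes at $x_0$ and at infinity. At its maximum in between,
$P=\kappa s|g|\ge\kappa s_0|g|$, so
\begin{equation}\label{gmax}
 (2+\kappa s_0)\max_{x\ge x_0}|g|<\frac{8\kappa}{(\kappa+2)^2}\le\min(1,2r) .
\end{equation}
The last inequality follows from $(\kappa+2)^2-8\kappa=(\kappa-2)^2$ and
$(\kappa+2)^4-16\kappa^2(\kappa+1)=(\kappa^2-4\kappa-4)^2$. On the other hand,
$\kappa r^2=1-r^2$ gives
\[
 (2+\kappa s_0)s_0=1+\tfrac19(2r-1)(5-2r)=2r+\tfrac29(1-2r)(r+2) .
\]
The first form is at least $1$ when $r\ge1/2$, and the second is at least $2r$
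when $r\le1/2$. Comparison with \eqref{gmax} shows that $|g|<s_0\le s$. This
completes the proof of \eqref{slope}.

\subsection{The sign of the curvature}

We now integrate by parts and use \eqref{T}, \eqref{Tlow} and \eqref{slope}:
\begin{align*}
 \int\rho\,\delta\,\E\ \ge\int\rho\,\delta\,\tilde\E
 &=\E_*T(0)+\int_{x_*}^\infty\tilde\E'\,T\\
 &\ge(\kappa-2)h_0\Bigl[\E_*\mu(0)+\int_{x_*}^\infty\tilde\E'\mu
   -\int_{x_*}^\infty\rho w^2\Bigr]\\
 &=(\kappa-2)h_0\Bigl[\int_0^{x_*}\rho\,\E_*
   +\int_{x_*}^\infty\rho\,(\tilde\E-w^2)\Bigr].
\end{align*}
Beyond $x_*$ we have $\tilde\E-w^2\ge-2h$. Since $\int\rho h=0$, it follows that
\begin{equation}
 \int\rho\,\delta\,\E\ge(\kappa-2)h_0\int_0^{x_*}\rho\,(\E_*+2h)>0 ,
\end{equation}
because $\E_*+2h\ge\E_*+2h_*=w_*^2+q_*h_*^2$ on $[0,x_*]$. Whether or not $\E$
changes sign, Eq.~\eqref{key} therefore gives
\begin{equation}\label{curv}
 \dot M=0\quad\Longrightarrow\quad\ddot M<0 .
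\end{equation}

\section{Regimes of stability}\label{s:regimes}

\subsection{An arbitrary symmetric well}

By \eqref{ends}, the mass has a maximum $M_c$ at some $\lambda_c=-\omega_c$. By
\eqref{curv}, every stationary point is a strict local maximum. Two of them would
enclose a local minimum, so $\lambda_c$ is the only one. Thus $\dot M>0$ for
$\lambda<\lambda_c$ and $\dot M<0$ for $\lambda>\lambda_c$. This proves part (i)
of the main result, and part (ii) follows from \eqref{GSS}.

Each mass $M_1\in(0,M_c)$ is attained at exactly two values
$\lambda_1<\lambda_c<\lambda_2$. By Sec.~\ref{s:model}, the branch contains all
positive bound states. Finally, $\dot H=-\lambda\dot M$ along the branch, so
\begin{equation}
 H(\lambda_2)-H(\lambda_1)
 =\int_{\lambda_1}^{\lambda_2}(M-M_1)\dd\lambda>0 .
\end{equation}
The stable state thus has the lower energy, which proves part (iii).

\subsection{The P\"oschl-Teller well and Derrick's theorem}

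The potential \eqref{PT} is a symmetric well for every $b>1/2$, with
$\omega_0=-(b-1/2)^2$. Its stable positive bound states are therefore precisely
those with
\begin{equation}
 \omega_c(b,\kappa)<\omega<-(b-1/2)^2 .
\end{equation}
This interval is nonempty at every depth. That includes $b<b_{\rm crit}$, where
the exact solution is unstable, and $b\ge1/2+1/\kappa$, where it does not exist.

The value $b_{\rm crit}$ of Ref.~\cite{Cooper} comes from the stretched profile
$\beta^{1/2}\phi(\beta x)$, with $\phi$ given by \eqref{exact}. Its energy
$H_\beta$ satisfies
\begin{equation}\label{derrick}
 \partial_\beta^2H_\beta\big|_{\beta=1}=2\langle\chi,L_+\chi\rangle,\qquad
 \chi=x\phi'+\phi/2 ,
\end{equation}
and $b_{\rm crit}$ is where this expression turns from negative to positive.

Suppose that \eqref{derrick} is nonpositive and that $\dot M\ge0$. We have
$\langle\dot\phi,L_+\dot\phi\rangle=-\dot M/2\le0$ and
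$\langle\chi,L_+\dot\phi\rangle=-\langle\chi,\phi\rangle=0$. So $L_+$ is
nonpositive on the span of $\chi$ and $\dot\phi$. By Sec.~\ref{s:VK} this span
must be one-dimensional, and then $L_+\chi$ is a multiple of $\phi$. However,
\[
 -\frac{L_+\chi}{\phi}=2\lambda+2V+xV'+(\kappa-2)\phi^{2\kappa}
 =2\lambda+\bigl[C_1+2(b^2-\tfrac14)\,x\tanh x\bigr]\sech^2x ,
\]
with a constant $C_1$, and this function is not constant.

Hence $\dot M<0$ for $1/2<b\le b_{\rm crit}$, the endpoint included. Since
$\dot M=-2\langle\phi,L_+^{-1}\phi\rangle$ is continuous in $b$, \emph{the exact
solution remains unstable on an interval of depths above $b_{\rm crit}$}. The
agreement between the Derrick and V--K thresholds found numerically in
Ref.~\cite{Cooper} can therefore only be approximate. An analogous separation of
thresholds occurs in Ref.~\cite{LYY}.

\section{Conclusions}\label{s:conclude}

We have classified the stability of all positive bound states of the
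supercritical NLSE in a bounded symmetric well on the line. The stabilization
seen in Ref.~\cite{Cooper} for one exact solution belongs to a picture that does
not depend on the solvability, depth or shape of the well. As the frequency moves
down from the linear ground state, the mass rises to a single nondegenerate
maximum and then falls to zero. The bound states are orbitally stable before the
maximum and unstable from the maximum on. The maximal mass $M_c$ is sharp: a
stable positive bound state of mass $M>0$ exists if and only if $M<M_c$, and it
is then unique.

The argument uses the monotonicity of the well and the fact that there is one
space dimension. It does not give $\omega_c$ in closed form, and it does not
decide whether the instability leads to blowup in finite time.

\begin{thebibliography}{99}

\bibitem{CKS} F.~Cooper, A.~Khare, and U.~Sukhatme, Phys.\ Rep.\ \textbf{251},
267 (1995).

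\bibitem{Heinrich} M.~Heinrich \textit{et al.}, Nat.\ Commun.\ \textbf{5}, 3698
(2014).

\bibitem{KCSCK} P.~G. Kevrekidis, J.~Cuevas-Maraver, A.~Saxena, F.~Cooper, and
A.~Khare, Phys.\ Rev.\ E \textbf{92}, 042901 (2015).

\bibitem{Cooper} F.~Cooper, A.~Khare, A.~Comech, B.~Mihaila, J.~F. Dawson, and
A.~Saxena, ``Stability of exact solutions of the nonlinear Schr\"odinger equation
in an external potential having supersymmetry and parity-time symmetry,''
arXiv:1604.03970.

\bibitem{Derrick} G.~H. Derrick, J.\ Math.\ Phys.\ \textbf{5}, 1252 (1964).

\bibitem{VK} N.~G. Vakhitov and A.~A. Kolokolov, Radiophys.\ Quantum Electron.\
\textbf{16}, 783 (1973).

\bibitem{Dawson} J.~F. Dawson, F.~Cooper, A.~Khare \textit{et al.}, ``Stability
of new exact solutions of the nonlinear Schr\"odinger equation in a
P\"oschl-Teller external potential,'' arXiv:1705.07253.

\bibitem{JS} H.~Jeanjean and C.~A. Stuart, Adv.\ Differential Equations
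\textbf{4}, 639 (1999).

\bibitem{MST} J.~B. McLeod, C.~A. Stuart, and W.~C. Troy, Differential Integral
Equations \textbf{16}, 1025 (2003).

\bibitem{FIK} N.~Fukaya, M.~Ikeda, and H.~Kikuchi, ``Stability of standing waves
for all frequencies to nonlinear Schr\"odinger equations with potentials in one
dimension,'' arXiv:2509.23016.

\bibitem{RW} H.~A. Rose and M.~I. Weinstein, Physica D \textbf{30}, 207 (1988).

\bibitem{FO} R.~Fukuizumi and M.~Ohta, Differential Integral Equations
\textbf{16}, 111 (2003); \textbf{16}, 691 (2003).

\bibitem{FOO} R.~Fukuizumi, M.~Ohta, and T.~Ozawa, Ann.\ Inst.\ H.\ Poincar\'e
Anal.\ Non Lin\'eaire \textbf{25}, 837 (2008).

\bibitem{LYY} X.~Luo, T.~Yang, and X.~Yang, ``Classification of positive
normalized solutions for the focusing double-power Schr\"odinger equation,''
arXiv:2612.43104.

\bibitem{KLT} P.~Kfoury, S.~Le~Coz, and T.-P. Tsai, ``Analysis of stability and
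instability for standing waves of the double power one dimensional nonlinear
Schr\"odinger equation,'' arXiv:2112.06529.

\bibitem{Cazenave} T.~Cazenave, \textit{Semilinear Schr\"odinger Equations}
(American Mathematical Society, Providence, 2003).

\bibitem{SW} N.~Shioji and K.~Watanabe, J.\ Differential Equations \textbf{255},
4448 (2013).

\bibitem{GSS} M.~Grillakis, J.~Shatah, and W.~Strauss, J.\ Funct.\ Anal.\
\textbf{74}, 160 (1987).

\bibitem{CP} A.~Comech and D.~Pelinovsky, Comm.\ Pure Appl.\ Math.\ \textbf{56},
1565 (2003).

\bibitem{Ohta} M.~Ohta, J.\ Funct.\ Anal.\ \textbf{261}, 90 (2011).

\end{thebibliography}

\end{document}
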